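\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcounter{NN}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{definition}[NN]{Definition}
\newtheorem{lemma}[NN]{Lemma}
\newtheorem{corollary}[NN]{Corollary}

\def\proof{\noindent {\bf Proof:} }
\def\qed{\hfill $\square$\par\medskip}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\kk{\Bbbk}
\def\AR{{\mathcal A}}
\def\BR{{\mathcal B}}
\def\ER{{\mathcal E}}
\def\RR{{\mathcal R}}
\def\SR{{\mathcal S}}
\def\pr{{\mathrm{pr}}}
\def\ev{{\mathrm{ev}}}
\def\cpr{{\mathfrak{pr}}}
\def\D{{\mathfrak{D}}}
\def\w#1{{\widehat{#1}}}
\def\ov#1{{\overline{#1}}}
\def\pa{\partial}

\begin{document}
\title{Symmetry condition in terms of a single Lie bracket.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized symmetries of a system of PDEs in $p$ independent variables
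are characterized by the vanishing of $p$ Lie brackets, one for each total
derivative. We show that one bracket, with a generic total vector field, is
enough. This holds for smooth systems, on all open sets at once, under a
condition on the internal coordinates which is also necessary at the level
of the linearized equations. Every system other than a first order total
system has coordinates which satisfy the condition. For a passive orthonomic
system in which each of the $q$ dependent variables has a parametric first
derivative, the vector field can be taken polynomial of explicit degree, and
the bracket needs to be evaluated on at most $q+1$ functions.
\end{abstract}

\section{Concerning the status of the bracket criterion}
Van der Kamp \cite[Theorem 9]{vdK} proved that $Q$ is a generalized symmetry
of a passive orthonomic system iff its intrinsic prolongation commutes with
each of the $p$ intrinsic total derivatives. As he points out, the criterion
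holds for general systems too, by \cite[Chapter 4, \S 3]{KV}; see also
\cite{KVe}. This is the strongest form known to us.

We replace the $p$ brackets by one, for general systems (Theorem \ref{main}),
and determine when this can be done (Proposition \ref{deg} and Corollary
\ref{dich}). Theorem \ref{eff} is a finite and quantitative version in the
setting of \cite{vdK}.

\section{The standard bracket condition} \label{sbc}
For ordinary differential equations \cite[eq.\ (3.35)]{ste} and evolution
equations \cite[Prop.\ 5.19]{olv}, being a symmetry means commuting with one
vector field. Likewise, if every left hand side of an orthonomic system is
differentiated with respect to the same $x_j$, the proof in \cite{vdK} needs
only the $j$-th bracket. An overdetermined system need not have such a
preferred direction, and as a rule no constant direction will do, see section
\ref{disc}. We therefore let the direction vary from point to point.

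Throughout $p\geq2$. The jet manifold has coordinates $x_1,\ldots,x_p$ and
$u^k_K$, with $1\leq k\leq q$ and $K\in\N^p$. We write $1_j$ for the $j$-th
unit multi-index. By $\AR$ we denote the smooth functions of finitely many jet
coordinates, which may be defined on open subsets only. The total derivatives
are $D_j$, and $\pr_Q=\sum D_KQ^k\,\pa/\pa u^k_K$.

\begin{definition} \label{sys}
A {\em system} is a subset $\ER$ of the jet manifold, together with a
countable family of {\em internal coordinates} $z_a\in\AR$, $a\in\SR$, which
includes $u^1,\ldots,u^q$, such that
\begin{enumerate}
\item[$i)$] $(x,z)$ maps $\ER$ bijectively onto a subset of $\R^p\times\R^\SR$
given by an open condition on finitely many coordinates, and each $u^k_K$
restricts to a smooth function $\w{u}^k_K$ of finitely many of the $(x,z)$;
\item[$ii)$] if $f\in\AR$ vanishes on $\ER$, then so does each $D_jf$.
\end{enumerate}
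\end{definition}
Locally, this covers the infinite prolongation of any formally integrable
system that imposes no relation between $x$ and $u$. It covers passive
orthonomic systems, with the parametric derivatives as internal coordinates.

Let $\BR$ be the smooth functions of $(x,z)$, and let $\w{f}\in\BR$ be the
restriction of $f\in\AR$. The system is given by the equations
\[
\Delta^k_K:=u^k_K-\w{u}^k_K(x,z)=0 .
\]
A tuple $Q\in\BR^q$ is a {\em symmetry} if all $\pr_Q\Delta^k_K$ vanish on
$\ER$, that is, if $\pr_Q$ is tangent to $\ER$. Following \cite{vdK}, the
intrinsic total derivatives and the intrinsic prolongation are
\[
\D_j\w{f}=\w{D_jf},\qquad
\cpr_Q=\sum_{a\in\SR}\w{\pr_Qz_a}\,\frac{\pa}{\pa z_a}.
\]
The criterion of \cite{KV,vdK} reads
\begin{equation} \label{crit}
Q\text{ is a symmetry}\quad\Leftrightarrow\quad
[\D_j,\cpr_Q]=0,\quad j=1,\ldots,p.
\end{equation}
For $v\in C^\infty(\R^p,\R^p)$ we put $\D_v=\sum_jv_j(x)\D_j$. We ask when the
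right hand side of (\ref{crit}) can be replaced by $[\D_v,\cpr_Q]=0$.

Two reductions follow from routine arguments: bracket generation, and the
radial proof of the Poincar\'e lemma.
\begin{proposition} \label{easy}
A vector field $X$ on $\ER$ with $Xx_1=\cdots=Xx_p=0$ commutes with all $\D_j$
in each of the following cases.
\begin{enumerate}
\item[a)] $X$ commutes with $\D_1$ and with $\sum_{j\geq2}x_1^{j-2}\D_j$.
\item[b)] The system and $X$ are analytic, $\ER$ is connected and meets $x=0$,
and $X$ commutes with $E=\sum_jx_j\D_j$.
\end{enumerate}
\end{proposition}
\proof a) The Lie algebra generated by the two fields contains every $\D_j$.

b) For $Y=[\D_i,X]$ the Jacobi identity gives $[E,Y]=-Y$. Let $\mathfrak m$ be
the ideal generated by the $x_j$ in the ring of analytic functions. Then $E$
acts as multiplication by $n$ on $\mathfrak m^n/\mathfrak m^{n+1}$. If $Y$ takes
values in $\mathfrak m^n$, then
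$(E+1)Yf=\sum_jx_jY\D_jf\in\mathfrak m^{n+1}$, so $Yf\in\mathfrak m^{n+1}$.
Hence $Yf$ vanishes to infinite order at $x=0$, and $Y=0$. \qed

The second argument needs analyticity and a zero of the vector field, and no
local version of it can exist. Indeed, where $v\neq0$ there is a local first
integral $g(x)$ of $v$ with non-zero gradient. If $Q\neq0$ is a symmetry, then
$g\,\cpr_Q$ commutes with $\D_v$ but not with all $\D_j$. So a local criterion
has to exploit that the vector field under test is a prolongation. In section
\ref{lin} we turn this into a question on modules over differential operators,
and in section \ref{sing} we answer it.

Some of the ideas are borrowed. Differentiating a relation with respect to
generic coefficients is the classical device behind Ritt's resolvent and the
differential primitive element theorem \cite{ritt,kol,pog}. Solving generic
linear differential operators algebraically by counting dimensions is done in
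\cite[\S 2.3.8]{gro}. The reduction to $r+1$ test functions in Theorem
\ref{eff} is a generic variant of Stafford's theorem that a finitely generated
torsion free module of rank $r$ over a Weyl algebra has $r+1$ generators
\cite[Theorem 3.9]{sta}, cf.\ \cite{ley}. Those results do not say that the
coefficients of one bracket generate the determining equations, which is what
we have to prove.

\section{The linearized system} \label{lin}
Fix a point $\omega\in\ER$. Let $\kk$ be the fraction field of
$\R[[y_1,\ldots,y_p]]$, with derivations $\pa_j=\pa/\pa y_j$. The Taylor map
\[
\tau f=\sum_K(\D_Kf)(\omega)\,\frac{y^K}{K!}
\]
is a ring homomorphism from germs at $\omega$ to $\kk$, with
$\tau\D_j=\pa_j\tau$. The constant term of $\tau f$ is $f(\omega)$.

The ring $\RR=\kk[\pa_1,\ldots,\pa_p]$ of linear differential operators is a
Noetherian domain. So its modules have a rank, which is additive in exact
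sequences, and a submodule of rank zero of a free module is zero. Let $F$ be
the free left $\RR$-module on $\theta^1,\ldots,\theta^q$, put
$\theta^k_K=\pa^K\theta^k$, and let $F_0$ be the $\kk$-span of the $\theta^k$.
The linearization of $f\in\AR$ is
\[
df=\sum_{k,K}\tau\Big(\w{\pa f/\pa u^k_K}\Big)\,\theta^k_K,
\qquad\text{and}\qquad dD_jf=\pa_j\,df.
\]
Let $M$ be the $\kk$-vector space with basis $\zeta_a$, $a\in\SR$. Define
$\kk$-linear maps $\pi:F\to M$ and $\sigma:M\to F$ by
\[
\pi\theta^k_K=\sum_a\tau\big(\pa\w{u}^k_K/\pa z_a\big)\,\zeta_a,\qquad
\sigma\zeta_a=dz_a.
\]
The chain rule gives $\pi\,df=\sum_a\tau(\pa\w{f}/\pa z_a)\,\zeta_a$. Hence
$\pi\sigma$ is the identity, and $N=\ker\pi$ is spanned by the elements
\[
\theta^k_K-\sigma\pi\theta^k_K=d\Delta^k_K.
\]
By condition $ii)$, $N$ is a submodule. This makes $M\cong F/N$ an
$\RR$-module and $\pi$ a homomorphism. As the $u^k$ are internal coordinates,
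$\sigma\pi$ is the identity on $F_0$. The failure of $\sigma$ to be a
homomorphism is measured by the $\kk$-linear maps
\[
\phi_j=\pa_j\sigma-\sigma\pa_j:\ M\to N.
\]
For $v\in\kk^p$ we write $\pa_v=\sum v_j\pa_j$, $\phi_v=\sum v_j\phi_j$ and
$N_v=\RR\,\phi_v(M)$.

\begin{lemma} \label{dict}
Let $Q$ be defined near $\omega$, and let $\ev:F\to\kk$ be the $\RR$-linear map
with $\ev\,\theta^k=\tau Q^k$. For $f\in\AR$ and $v\in C^\infty(\R^p,\R^p)$,
\[
\ev(df)=\tau\big(\w{\pr_Qf}\big),\qquad
\ev\,\phi_{\tau v}(\pi\,df)=\tau\big([\D_v,\cpr_Q]\w{f}\,\big).
\]
In particular, if $[\D_v,\cpr_Q]=0$ then $\ev$ vanishes on $N_{\tau v}$.
\end{lemma}
\proof The first formula is immediate from the definitions. It implies
$\ev(\sigma\pi\,df)=\tau(\cpr_Q\w{f})$. Applying this to $f$ and to $D_jf$
gives $\ev\,\phi_j(\pi\,df)=\tau([\D_j,\cpr_Q]\w{f})$. Finally,
$\cpr_Qv_j=0$, and the $\pi\,dz_a$ span $M$. \qed

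\begin{lemma} \label{gen}
For a submodule $L\subset M$ we have
$N\cap\RR\sigma(L)=\sum_j\RR\phi_j(L)$. In particular
$N=\sum_j\RR\phi_j(M)$.
\end{lemma}
\proof Since $\pa_j\sigma m=\sigma\pa_jm+\phi_jm$, the space
$\sigma(L)+\sum_j\RR\phi_j(L)$ is a submodule, and it equals $\RR\sigma(L)$.
Its second summand lies in $N$, and $N\cap\sigma(L)=0$. For $L=M$ use
$F_0\subset\sigma(M)$. \qed

These two lemmas contain a proof of (\ref{crit}). To get a single bracket we
need $N_v=N$.

\begin{definition} \label{nd}
Write each $c\in F$ in the unique form $c=\sum_I\pa^Ic_I$ with $c_I\in F_0$.
Let $F_1\subset F_0$ be the span of the $c_I$ with $I\neq0$ and
$c\in\sigma(M)$, and let $M_1=\RR\,\pi(F_1)$. The system is
{\em non-degenerate} at $\omega$ if $M_1=M$.
\end{definition}
By the Leibniz rule it suffices to take $c=dz_a$ in this definition. So $F_1$
consists of those combinations of the dependent variables that occur
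differentiated in the internal coordinates. Non-degeneracy means that,
through the linearized equations, these determine the others. It certainly
holds if $F_1=F_0$.

\section{The single bracket condition} \label{sing}
When we pass from $\kk$ to a larger differential field we extend scalars in
$\RR$, $F$, $M$ and the maps between them, and keep the notation.

Let $\kk\subset\kk_0\subset\K$ be differential fields. We call
$v_1,\ldots,v_\nu\in\K$ {\em generic up to degree $m$} over $\kk_0$ if, for
each $j$ and each $w\in\R[y]$ of degree at most $m$, there is a derivation
$\delta$ of $\K$ which vanishes on $\kk_0$, commutes with all $\pa_i$, and has
\begin{equation} \label{delta}
\delta v_j=w,\qquad \delta v_i=0\quad(i\neq j).
\end{equation}
Differential indeterminates are generic up to every degree. Polynomials of
degree $m$ in $\tau x=x(\omega)+y$, whose coefficients are independent constant
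indeterminates, are generic up to degree $m$. On a vector space defined over
$\kk_0$ we let $\delta$ act through the coefficients.

\begin{lemma} \label{key}
Let $\chi_1,\ldots,\chi_\nu:U\to F$ be linear maps defined over $\kk_0$, and
let $v_1,\ldots,v_\nu$ be generic up to degree $m$. Over $\K$, put
\[
\chi=\sum_jv_j\chi_j,\qquad G=\RR\chi(U),\qquad
U'=\{\mu\in U:\ \chi_j\mu\in G\text{ for all }j\}.
\]
If $\sum_{|I|\leq m}\pa^I\chi(\mu_I)=0$, then every $\mu_I$ lies in $U'$.
\end{lemma}
\proof With $\delta$ as in (\ref{delta}) we have
$\delta(\chi\mu)=\chi(\delta\mu)+w\chi_j\mu$. Let $n_I$ be the class of
$\chi_j\mu_I$ in $F/G$. Applying $\delta$ to the relation gives
\[
0=\sum_I\pa^I(w\,n_I)=\sum_{|L|\leq m}(\pa^Lw)\,n'_L,\qquad
n'_L=\sum_{I\geq L}\binom{I}{L}\pa^{I-L}n_I .
\]
Taking $w=y^L$ with increasing $|L|$ shows that all $n'_L$ vanish. Induction on
decreasing $|L|$ then shows that all $n_L$ vanish. \qed

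The next proposition is the heart of the matter.
\begin{proposition} \label{core}
Let $v_1,\ldots,v_p$ be differential indeterminates over $\kk$. Over the
differential field $\K$ that they generate, $\phi_j(M_1)\subset N_v$ for all $j$.
\end{proposition}
\proof Let $M'=\{m\in M:\ \phi_jm\in N_v\text{ for all }j\}$, a $\K$-subspace
of $M$. We have to show $M_1\subset M'$.

\medskip\noindent{\em Step 1: a free quotient of $N_v$.}
Let $\ov{M}=M/M'$ and $H=\RR\otimes_\K\ov{M}$. This is a free $\RR$-module.
Its elements are uniquely of the form $\sum\pa^I\otimes\ov{m}_I$, and the
{\em order} of such an element is the largest $|I|$ that occurs. By Lemma
\ref{key} there is a well defined $\RR$-linear surjection
\[
\Psi:N_v\to H,\qquad \Psi(\phi_vm)=1\otimes\ov{m}.
\]
Since $N_v$ is finitely generated, $H$ has finite rank. For $\mu\in M'$ we put
$\psi_j\mu=\Psi(\phi_j\mu)$.

\medskip\noindent{\em Step 2: the $\psi_j\mu$ have bounded order.}
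Fix $j$, and for $w\in\R[y]$ let $\delta$ be as in (\ref{delta}). For
$\mu\in M'$ the element $\delta(\phi_v\mu)=\phi_v(\delta\mu)+w\phi_j\mu$ lies in
$N_v$. Its image under $\Psi$ is
\[
\Gamma_\mu(w)=1\otimes\ov{\delta\mu}+w\,\psi_j\mu .
\]
The module $\RR\phi_v(M')$ is generated by finitely many $\phi_v\mu_s$ with
$\mu_s\in M'$. Write $\phi_v\mu=\sum_sA_s\phi_v\mu_s$ with $A_s\in\RR$, and apply
first $\delta$ and then $\Psi$. As $\Psi$ kills the terms
$(\delta A_s)\phi_v\mu_s$, we get
\begin{equation} \label{Gam}
\Gamma_\mu(w)=\sum_sA_s\,\Gamma_{\mu_s}(w)\qquad\text{for all }w.
\end{equation}
Now $\delta\mu$ is a linear combination of the $\pa^Lw$ with coefficients
independent of $w$, and in $\RR$ we have
$w\,\pa^K=\sum_{L\leq K}(-1)^{|L|}\binom KL\pa^{K-L}\circ(\pa^Lw)$. So there is
a finite expansion
\[
\Gamma_\mu(w)=\sum_{I,L}\pa^I\otimes(\pa^Lw)\,\gamma_{I,L},
\]
with $\gamma_{I,L}\in\ov{M}$ independent of $w$. Taking $w=y^L$ with increasing
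$|L|$ shows that it is unique. Call the largest $|L|$ that occurs the
{\em weight}. Left multiplication by $A\in\RR$ does not raise the weight,
because $A\pa^I$ can be written with its coefficients on the right. By
(\ref{Gam}), the weights of all $\Gamma_\mu$ are at most some number $n$.

On the other hand, let $\psi_j\mu=\sum\pa^K\otimes\ov{m}_K$. For $I\neq0$ the
term $1\otimes\ov{\delta\mu}$ does not contribute to $\gamma_{I,L}$, so
\[
\gamma_{I,L}=(-1)^{|L|}\binom{I+L}{L}\,\ov{m}_{I+L}.
\]
Taking $|I|=1$ we find $\ov{m}_K=0$ for $|K|>n+1$.

\medskip\noindent{\em Step 3: the $\psi_j$ vanish, and $M'$ is a submodule.}
Since $\pa_i$ and $\pa_j$ commute, we have
$\pa_j\phi_i-\phi_i\pa_j=\pa_i\phi_j-\phi_j\pa_i$. Multiplying by $v_j$ and
summing gives
\[
\pa_v\phi_i\mu-\phi_i(\pa_v\mu)
=\pa_i\phi_v\mu-\phi_v(\pa_i\mu)-\sum_j(\pa_iv_j)\,\phi_j\mu .
\]
Let $\mu\in M'$. All terms other than $\phi_i(\pa_v\mu)$ lie in $N_v$, so that
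one does too, and $\pa_v\mu\in M'$. Applying $\Psi$ yields
\begin{equation} \label{ode}
\pa_v\,\psi_i\mu=\psi_i(\pa_v\mu)-1\otimes\ov{\pa_i\mu}
-\sum_j(\pa_iv_j)\,\psi_j\mu .
\end{equation}
Suppose the $\psi_i$ are not all zero. By Step 2 we can choose $i$ and $\mu$
such that $\psi_i\mu$ has the largest possible order $n\geq0$. Then the left
hand side of (\ref{ode}) has order $n+1$, and the right hand side has order at
most $n$. So all $\psi_i$ vanish, and (\ref{ode}) says that $\pa_i\mu\in M'$.

\medskip\noindent{\em Step 4: conclusion.}
Consider the $\RR$-linear map
\[
\iota:H\to F/\RR\sigma(M'),\qquad 1\otimes\ov{m}\mapsto\sigma m.
\]
It is onto, because $F_0\subset\sigma(M)$. By Lemma \ref{gen} and Step 3,
$\Psi$ vanishes on $N_v\cap\RR\sigma(M')=\sum_j\RR\phi_j(M')$. So the image of
$N_v$ in $F/\RR\sigma(M')$ maps onto $H$. Hence the rank of
$F/\RR\sigma(M')$ is at least that of $H$. The kernel of $\iota$ therefore has
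rank zero, and $\iota$ is injective.

Now let $c=\sigma m=\sum\pa^Ic_I$ with $c_I\in F_0$. As $\sigma\pi c_I=c_I$, the
elements $\sum\pa^I\otimes\ov{\pi c_I}$ and $1\otimes\ov{m}$ have the same image
under $\iota$. So they are equal, which means $\pi c_I\in M'$ for $I\neq0$.
Thus $\pi(F_1)\subset M'$, and $M_1\subset M'$ by Step 3. \qed

At a non-degenerate point we conclude that $N_v=N$ for generic $v$. At a
degenerate point no choice of $v$ helps.
\begin{proposition} \label{deg}
If $M_1\neq M$, then $N_v\neq N$ for every $v\in\kk^p$.
\end{proposition}
\proof This time let $\ov{M}=M/M_1$. Let $\Theta:F\to\RR\otimes_\kk\ov{M}$ be
the $\RR$-linear map with $\Theta c=1\otimes\ov{\pi c}$ for $c\in F_0$. It kills
$F_1$. For $c=\sigma m$ we have $m\equiv\pi c_0$ mod $M_1$, so
$\Theta\sigma m=1\otimes\ov{m}$, and
\[
\Theta\phi_jm=\pa_j\otimes\ov{m}-1\otimes\pa_j\ov{m}.
\]
For $\ov{m}\neq0$ this has principal symbol
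$\xi_j\ov{m}\in\kk[\xi]\otimes\ov{M}$. The module $\Theta(N_v)$ is generated by
the $\Theta\phi_vm$ with $\ov{m}$ running through a basis of $\ov{M}$. So the
symbol of each of its non-zero elements is divisible by $\sum v_j\xi_j$. This
cannot hold for both $\xi_1\ov{m}$ and $\xi_2\ov{m}$. \qed

We return from indeterminates to functions. The space $C^\infty(\R^p,\R^p)$
carries its usual Fr\'echet topology.
\begin{lemma} \label{spec}
For each $\omega\in\ER$ there is an open dense set of
$v\in C^\infty(\R^p,\R^p)$ for which $\phi_j(M_1)\subset N_{\tau v}$ for all $j$.
\end{lemma}
\proof The module $\sum_j\RR\phi_j(M_1)$ has finitely many generators $n$ over
$\kk$. By Proposition \ref{core}, after clearing denominators, they satisfy
identities $g\,n=\sum_aA_{n,a}\phi_v\zeta_a$. Here $g\neq0$ and the coefficients
of the $A_{n,a}$ are differential polynomials in $v$ over $\R[[y]]$. These
identities survive substitution, so it suffices that $g(\tau v)\neq0$.

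This condition is open, since each Taylor coefficient of $g(\tau v)$ is a
polynomial in finitely many derivatives of $v$ at $x(\omega)$. It holds for some
polynomial map $w$. Indeed, if $g$ has order $e$, the derivatives up to order
$e$ of $\sum_{|I|\leq e}\lambda_Iy^I$ are related to the $\lambda_I$ by an
invertible linear substitution over $\kk$, and a non-zero polynomial over $\kk$
does not vanish at all real points. Finally, for any $v$, the expression
$g(\tau(v+s(w-v)))$ is a non-zero polynomial in $s$. This gives density. \qed

Our main theorem follows.
\begin{theorem} \label{main}
Suppose that the system is non-degenerate on a dense subset of $\ER$. Then
every $v$ in a residual subset of $C^\infty(\R^p,\R^p)$ has the following
property. A tuple $Q$, smooth on any open subset of $\ER$, is a symmetry iff
\[
[\D_v,\cpr_Q]=0.
\]
\end{theorem}
\proof As $\ER$ is second countable, there is a countable dense set $Z$ of
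non-degenerate points. We take $v$ in the intersection, over $\omega\in Z$, of
the sets given by Lemma \ref{spec}. It is residual, hence dense.
\begin{itemize}
\item[$\Leftarrow$] Let $\omega\in Z$ lie in the domain of $Q$. By Lemmas
\ref{gen} and \ref{spec} we have $N_{\tau v}=N$. By Lemma \ref{dict}, $\ev$
vanishes on $N$, so every $\w{\pr_Q\Delta^k_K}$ vanishes at $\omega$. By
continuity these functions vanish on the whole domain of $Q$.
\item[$\Rightarrow$] This follows from (\ref{crit}), since
$[\D_v,\cpr_Q]=\sum_jv_j[\D_j,\cpr_Q]$. \qed
\end{itemize}

We say that {\em one bracket suffices} if some $v$ has the property stated in
the theorem. We call a system {\em total} if $u^1,\ldots,u^q$ are its only
internal coordinates, so that it is of the form $u^k_{1_j}=P^k_j(x,u)$.
\begin{corollary} \label{dich}
\begin{enumerate}
\item[a)] If $q=1$ and the system is not total, one bracket suffices for every
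choice of internal coordinates.
\item[b)] For any system that is not total, one bracket suffices after adding
to one of the internal coordinates a function that vanishes on $\ER$.
\item[c)] For a total system one bracket does not suffice. Two brackets do.
\end{enumerate}
\end{corollary}
\proof a) The $dz_a$ are linearly independent, so one of them lies outside the
line $F_0$. Hence $F_1=F_0$ at every point.

b) Let $z_b$ differ from the $u^k$. Take distinct multi-indices
$K^1,\ldots,K^q$, of higher order than any derivative that occurs in $z_b$. Put
$g=\sum_k\Delta^k_{K^k}$, and replace $z_b$ by $z_b+sg$ with $s\in\R$, $s\neq0$.
At any point, $dg=\sum_k\theta^k_{K^k}-c$ with $c$ in the old space $\sigma(M)$.
The new space $F_1$ contains the vectors
\[
(dz_a)_I\ \ (a\neq b),\qquad (dz_b)_I+s\,(dg)_I,\qquad \theta^k-c_{K^k},
\]
where $I\neq0$. The last ones are multiples of the middle ones with $I=K^k$.
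For $s=0$ the listed vectors span $F_0$, because each $c_{K^k}$ lies in the old
space $F_1$. So they span $F_0$ for all but finitely many $s$. Choose $s\neq0$
which works at all points of a countable dense set, and apply Theorem
\ref{main}.

c) Every vector field that kills the $x_j$ is now an intrinsic prolongation.
By Frobenius' theorem there are local coordinates $(x,c)$ on $\ER$ in which
$\D_j=\pa/\pa x_j$. Given $v$, there is an open set on which $v$ has no zeros or
vanishes identically. There we find a local first integral $g(x)$ of $v$ with
non-zero gradient. Then $g\,\pa/\pa c_1$ commutes with $\D_v$, but not with all
$\D_j$. The last claim is Proposition \ref{easy}a). \qed

\section{Passive orthonomic systems} \label{pos}
Consider a passive orthonomic system $u^{i^\alpha}_{J^\alpha}=P^\alpha$, with
$J^\alpha\neq0$, relative to some ranking. Derivatives of the left hand sides
are {\em principal}, and all others are {\em parametric}. We use the following
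facts, see \cite[\S 3]{vdK} and \cite[Theorem 4.8]{marv}. The parametric
derivatives are internal coordinates in the sense of Definition \ref{sys}. If
$u^k_K$ is principal, $\w{u}^k_K$ depends only on $x$ and on parametric
derivatives of lower rank. With these coordinates $\cpr_Q$ is precisely the
intrinsic prolongation of \cite{vdK}.

Call $u^k$ {\em exceptional} if all of its first derivatives are principal.
Then $F_1$ is spanned by the $\theta^k$ for which $u^k$ is not exceptional.

\begin{corollary} \label{orth}
For every passive orthonomic system there is a residual set of $v$ for which
$[\D_v,\cpr_Q]=0$ implies that $\pr_Q\Delta^k_K$ vanishes on $\ER$, for all $K$
and all non-exceptional $u^k$. If there are no exceptional variables, one
bracket suffices.
\end{corollary}
\proof For such $k$ we have $\pi\theta^k\in M_1$. So
$d\Delta^k_K=\pa^K\sigma\pi\theta^k-\sigma\pa^K\pi\theta^k$ lies in
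$N\cap\RR\sigma(M_1)=\sum_j\RR\phi_j(M_1)$. Apply Lemmas \ref{spec} and
\ref{dict} on a countable dense set. \qed

Without exceptional variables the criterion can be made finite. Let $r\geq1$
be the number of dependent variables that have a principal derivative, so
$r\leq q$. Choose a finite set $T\subset\SR$ of parametric derivatives such that
\begin{enumerate}
\item[$i)$] each principal derivative that is minimal with respect to
differentiation is a first derivative of a member of $T$;
\item[$ii)$] for each of the $r$ variables, $T$ contains two distinct
derivatives $u^k_L$, $u^k_{L'}$ such that $u^k_{L+1_j}$ and $u^k_{L'+1_j}$ are
both principal for some $j$.
\end{enumerate}
To see that $ii)$ can be met, start from a parametric $u^k_L$ with a principal
first derivative $u^k_{L+1_j}$. If some $u^k_{L+1_i}$ is parametric, take
$L'=L+1_i$. Otherwise all first derivatives of $u^k_L$ are principal, so
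$L\neq0$. Choose $i$ with $L_i>0$, and $l\neq i$. If $u^k_{L-1_i+1_l}$ is
parametric, take $L'=L-1_i+1_l$ and the direction $i$. If it is principal, take
$L'=L-1_i$ and the direction $l$.

Let $h$ be the highest order of a derivative that occurs in the
$\Delta^k_{L+1_j}$, for $u^k_L$ in $T$ and $j=1,\ldots,p$.

\begin{theorem} \label{eff}
Suppose a smooth passive orthonomic system has no exceptional variables, and
let $m\geq ph(r+1)$. For Lebesgue almost all real polynomials $v_j(x)$ and
$b_{s,a}(x)$ of degree at most $m$, the following holds. A tuple $Q$, smooth on
any open subset of $\ER$, is a symmetry iff
\[
[\D_v,\cpr_Q]f_s=0,\qquad f_s=\sum_{a\in T}b_{s,a}z_a,\qquad s=0,\ldots,r.
\]
\end{theorem}
\proof The `only if' part follows from (\ref{crit}). For the `if' part we work
at a point $\omega$, over differential fields containing $\kk$.

The {\em leader} of a non-zero element of $F$ is its highest ranked
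$\theta^k_K$, and we say that it lies in component $k$. Applying a non-zero
operator does not change this component. So elements whose leaders lie in
distinct components are independent over $\RR$.

Put $\epsilon^k_K=d\Delta^k_K$, which is zero if $u^k_K$ is parametric. The other
$\epsilon^k_K$ have leader $\theta^k_K$ and form a basis of $N$. Cancelling
leaders shows that those with minimal principal $u^k_K$ generate $N$ over $\RR$.
For parametric $u^k_L$ we have $\phi_j(\pi\theta^k_L)=\epsilon^k_{L+1_j}$.

\medskip\noindent{\em A count.} Any elements $n_0,\ldots,n_r\in N$ of order at
most $h$ satisfy a non-trivial relation $\sum A_sn_s=0$ with operators of order
at most $m$. Indeed, the projection onto the $r$ components that contain
leaders of $N$ is injective on $N$. So the $(r+1)\binom{m+p}{p}$ elements
$\pa^In_s$, $|I|\leq m$, span a space of dimension at most $r\binom{m+h+p}{p}$,
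whereas
\[
\binom{m+h+p}{p}\Big/\binom{m+p}{p}\leq\Big(1+\frac{h}{m+1}\Big)^p
<e^{1/(r+1)}<1+\frac1r .
\]

\noindent{\em One bracket.} Give the $v_j$ indeterminate coefficients. Let $U$
be spanned by the $\zeta_a$, $a\in T$, and let $G$ and $U'$ be as in Lemma
\ref{key}, with $\chi_j=\phi_j$. Suppose that $U'$ has codimension $d\geq1$ in $U$.

For $k,L,L',j$ as in $ii)$, the elements $\phi_v(\pi\theta^k_L)$ and
$\phi_v(\pi\theta^k_{L'})$ are combinations of the $\epsilon^k_K$ with this $k$.
They are linearly independent, since their coefficients at
$\epsilon^k_{L+1_j}$ and $\epsilon^k_{L'+1_j}$ form a triangular matrix with
$v_j$ on the diagonal. So $\phi_v(U)$ has at least two leaders in each of $r$
components. The number of leaders of a subspace equals its dimension, so
$\phi_v(U')$ misses at most $d$ of them. It therefore has leaders in at least
$r-\lfloor d/2\rfloor\geq r+1-d$ components.

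Hence we can choose $\mu_0,\ldots,\mu_r\in U$ of two kinds. Those of the first
kind lie in $U'$, and their images under $\phi_v$ have leaders in distinct
components. Those of the second kind are linearly independent modulo $U'$.
The count gives a non-trivial relation
\[
\sum_{|I|\leq m}\pa^I\phi_v\Big(\sum_sc_{s,I}\,\mu_s\Big)=0 .
\]
By Lemma \ref{key} the $\mu_s$ of the second kind have zero coefficients, and
those of the first kind admit no relation. This contradiction shows that
$U'=U$. By $i)$ it follows that $G=N$.

\medskip\noindent{\em The test functions.} Adjoin indeterminate coefficients
for the $b_{s,a}$ as well, and put $n_s=\sum_{a\in T}b_{s,a}\phi_v\zeta_a$. We
apply Lemma \ref{key} again, with the $b_{s,a}$ as generic elements, to a space
with basis $\eta_0,\ldots,\eta_r$. Let $\chi_{s,a}$ send $\eta_s$ to
$\phi_v\zeta_a$ and the other basis vectors to zero, so that $\chi\eta_s=n_s$.
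The count gives a non-trivial relation between the $n_s$, and hence a non-zero
vector in the new space $U'$. Applying the $\chi_{s,a}$ to it shows that every
$\phi_v\zeta_a$, $a\in T$, lies in $\sum\RR n_s$. So $n_0,\ldots,n_r$ generate $N$.

Clearing denominators, we see that this remains true for all real values of
the indeterminates outside the zero set of a non-zero polynomial over $\kk$.
Expanding its coefficients in a basis of $\kk$ over $\R$ shows that this zero
set has measure zero. We discard these null sets for all $\omega$ in a
countable dense set. By Lemma \ref{dict},
$\ev\,n_s=\tau([\D_v,\cpr_Q]f_s)$, and we finish as in Theorem \ref{main}. \qed

\section{Discussion} \label{disc}
We have reduced the $p$ brackets in (\ref{crit}) to one. We end with an
example, and with the reasons why the hypotheses are needed.

Consider a passive system in two independent variables,
\[
u_{xx}=A,\qquad u_{xt}=B,\qquad u_{tt}=C,
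\]
where $A,B,C$ depend on $x,t,u,u_x,u_t$. Let $e_{xx},e_{xt},e_{tt}$ be the
restrictions of $\pr_Q(u_{xx}-A)$, $\pr_Q(u_{xt}-B)$, $\pr_Q(u_{tt}-C)$. For
$v=(1,c(x,t))$ the single bracket condition is
\[
e_{xt}=-c\,e_{tt},\qquad e_{xx}=c^2e_{tt}.
\]
The linearized integrability conditions hold for every $Q$. They are
\begin{align*}
\D_te_{xx}+A_{u_x}e_{xt}+A_{u_t}e_{tt}&=\D_xe_{xt}+B_{u_x}e_{xx}+B_{u_t}e_{xt},\\
\D_te_{xt}+B_{u_x}e_{xt}+B_{u_t}e_{tt}&=\D_xe_{tt}+C_{u_x}e_{xx}+C_{u_t}e_{xt}.
\end{align*}
Substituting, and adding $c$ times the second to the first, we find
$\kappa\,e_{tt}=0$ with
\[
\kappa=c_x+cc_t+A_{u_t}+(2B_{u_t}-A_{u_x})c+(C_{u_t}-2B_{u_x})c^2-C_{u_x}c^3 .
\]
So one bracket suffices as soon as $\kappa\neq0$ on a dense set. For
$A=B=C=0$ we can use $\D_x+x\D_t$. No constant $v\neq0$ works for this system,
as $Q=(v_2x-v_1t)^2$ shows.

The vector field must be allowed to depend on the system. Given any $v$ in the
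plane, choose local coordinates $\alpha,\beta$ in which $v=\pa/\pa\alpha$. Take
the linear system of the above form whose solutions are spanned by
$1,\alpha,\beta$. For $Q=\beta^2$ we get
$(e_{xx},e_{xt},e_{tt})=2(\beta_x^2,\beta_x\beta_t,\beta_t^2)$. So $Q$ is not a
symmetry, although $[\D_v,\cpr_Q]=0$.

In terms of the left hand sides, the last statement of Corollary \ref{orth} is
best possible. Suppose $u^l$ is exceptional, and take all $P^\alpha=0$. Let
$Q^l$ be a local first integral of $v$ with non-zero gradient, and let the other
$Q^k$ vanish. Then $\cpr_Q=Q^l\pa/\pa u^l$ commutes with $\D_v$, and $Q$ is not a
symmetry.

The number $r+1$ in Theorem \ref{eff} cannot be lowered in general. Take all
$P^\alpha=0$ and $\SR$ finite, so that $r=q$. The symmetries $Q(x)$ form a
finite dimensional space of polynomials. On the other hand, $q$ test functions
impose on $Q(x)$ a homogeneous system of $q$ linear equations in $q$ unknowns,
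with polynomial coefficients, which is solved by the constants. Johnson's
proof of the linear case of Janet's conjecture \cite{joh} shows that, for
$p\geq2$, the module of such a system is either zero or infinite dimensional
over $\R(x)$. Here it is not zero. By Riquier's existence theorem \cite{tho}
there are infinitely many independent analytic solution germs at a generic
point, so some of them are not symmetries.

Two questions remain open. Proposition \ref{deg} concerns the linearized
equations. For an individual degenerate nonlinear system it does not tell us
whether the additional solutions are realized by tuples in $\BR^q$. And we do
not claim that the degree bound in Theorem \ref{eff} is sharp. We know of no
non-degenerate system for which a generic affine $v$ fails.

\end{document}
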